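\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\oR}{\overline{\mathbb R}}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\oP}{\overline{\mathbb P}}
\newcommand{\oE}{\overline{\mathbb E}}
\newcommand{\oX}{\overline X}
\newcommand{\n}{\mathbf n}
\newcommand{\exc}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Time-changed L\'evy processes at infinity]{A resolvent proof of the boundary criteria at infinity for time-changed L\'evy processes}
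\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether a Markov process can be started, or restarted, from a boundary point is a question that goes back to Feller. For L\'evy processes time-changed by a continuous rate function, Baguley, D\"oring and Shi gave integral tests for infinity to be an entrance boundary and to be a regular boundary. We give a short proof of both criteria, by extending the resolvent to the point at infinity and applying the Hille--Yosida theorem. The criteria need one correction, since for irregular rates the tests do not imply the Feller property. We identify the missing condition. It follows from the tests when the rate is monotone, and it does so for every rate exactly when the L\'evy process has a bounded resolvent density.
\end{abstract}

\maketitle

\section{Introduction}

Feller \cite{Fel} classified the boundary points of one-dimensional diffusions by solving the resolvent equation and invoking the Hille--Yosida theorem. In the presence of jumps this equation can rarely be solved, and most later work builds the process at the boundary path by path.

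This has been done for positive self-similar Markov processes, both for entrance from zero \cite{CC,BS,CKPV,DDK} and for recurrent extensions \cite{VA,Riv05,Riv07,Fit}. Related results concern stable jump diffusions \cite{DK} and branching-type processes \cite{FLZ21,FR}. Many of these models are time-changes of a L\'evy process. Baguley, D\"oring and Shi \cite{BDS} treated a general L\'evy process and a general continuous rate. Their two main theorems (Theorems 2.4 and 2.10 there) characterise when $+\infty$ is an entrance boundary and when it is a regular boundary.

In this article we prove both theorems by returning to Feller's method. The resolvent equation need not be solved. It is enough to produce the resolvent at the single new point $+\infty$, and in both cases this is a limit of resolvents of the original process.

The two theorems cannot be proved exactly as printed, because their sufficiency halves are false for some continuous rates (Example~\ref{ex:counter}). We prove the necessity halves as printed, and the sufficiency halves under one further condition (U), which we show to be necessary as well. Thus the printed conclusions are obtained in every case in which they are true. We also determine the L\'evy processes for which (U) can always be omitted, and what remains true when it fails. The limit theorem \cite[Theorem 2.11]{BDS} is not considered here.

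\subsection{Organisation of the paper}
Section~\ref{sec:main} contains the statements, a description of the method, and examples. Section~\ref{sec:X} studies the resolvent and condition (U). The entrance criterion is proved in Section~\ref{sec:entrance} and the criterion for recurrent extensions in Section~\ref{sec:rec}. Section~\ref{sec:nonFeller} deals with extensions that need not be Feller.

\section{Main results}\label{sec:main}

We work in the setting of \cite{BDS}. Let $\xi$ be an unkilled real L\'evy process with L\'evy measure $\Pi$. We assume it is non-lattice, so its characteristic exponent $\Psi$ vanishes only at $0$. Its law from $x$ is $\rP_x$, and $\rP=\rP_0$. Let $R\colon\R\to(0,\infty)$ be continuous, write $f=1/R$, and assume $\liminf_{x\to-\infty}f(x)>0$. Put
\[
A_s=\int_0^sf(\xi_r)\dd r,\qquad \zeta=A_\infty,\qquad X_t=\xi_{\eta(t)}\quad(t<\zeta),
\]
where $\eta$ is the inverse of $A$. The strong Markov process $X$ has law $\bP_x$ when started from $x$. For any path $w$ we write $T_b=\inf\{t\ge0:w_t<b\}$. Let $\oR=(-\infty,\infty]$, and let $C_0$ be the space of continuous functions on $\oR$ that vanish at $-\infty$. The Feller property refers to $C_0$.

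\begin{definition}
Let $(\oX,\oP_x)$ be a conservative c\`adl\`ag strong Markov process on $\oR$, and put $S=\inf\{t>0:\oX_t=\infty\}$. It is a \emph{Markov extension} of $X$ if $\infty$ is not a trap and $(\oX_t,t<S)$ has law $\bP_x$ under $\oP_x$ for each $x\in\R$. An \emph{extension} is a Markov extension that is Feller.

We call $\infty$ an \emph{entrance boundary} if there is an extension with $S=\infty$ a.s.\ from every $x\in\oR$. A Markov extension is \emph{recurrent} if $S<\infty$ a.s.\ from every $x\in\oR$.
\end{definition}

\subsection{Entrance and regular boundaries}
Let $H_+$ and $H_-$ be the ascending and descending ladder height subordinators of $\xi$, with renewal measures $U_\pm$. Put $\nu_+(y)=U_+([0,y])$ and $m_-=\rE[H_-(1)]$, with $m_-=\infty$ if $H_-$ is killed. For $\theta>0$ let $k(\theta)=-\log\rE[e^{-\theta\xi_1}]$. The conditions of \cite{BDS} are
\begin{align*}
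&\text{(H1)}\quad m_-<\infty, && (\mathrm I_0)\quad \int^\infty\frac{\nu_+(y)}{R(y)}\dd y<\infty,\\
&\text{(H2)}\quad k(\theta)\ge0, && (\mathrm I_\theta)\quad\int^\infty\frac{e^{\theta y}}{R(y)}\dd y<\infty.
\end{align*}
Condition (H1) is written in the form in which \cite{BDS} uses it. By \cite[Theorem 8]{DM} it means that either $\rE[\xi_1]\in(-\infty,0)$, or $\rE[\xi_1]=0$ and
\[
\int_1^\infty\frac{x\,\Pi((-\infty,-x))}{1+\int_0^x\int_y^\infty\Pi((z,\infty))\dd z\dd y}\dd x<\infty .
\]
The additional condition is
\[
\text{(U)}\qquad \eps(b):=\sup_{x\in\R}\bE_x[T_b\wedge\zeta]=\sup_{x\in\R}\rE_x\int_0^{T_b}f(\xi_s)\dd s\longrightarrow0\quad\text{as }b\to\infty .
\]

\begin{theorem}[Entrance boundary]\label{thm:1}
The point $\infty$ is an entrance boundary if and only if \textup{(H1)}, $(\mathrm I_0)$ and \textup{(U)} hold.
\end{theorem}

The second theorem uses the scaling property introduced in \cite{BDS}. For $z\in\R$ let $q_z(x)=R(x)/R(x+z)$ on $\R$ and $q_z(\infty)=1$. For a path $w$ put
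\[
B^z_t=\int_0^tq_z(w_s)\dd s,\qquad h_z(t)=\inf\{s:B^z_s>t\},\qquad\Phi_z(w)_t=z+w_{h_z(t)},
\]
with the value $\infty$ when $t\ge B^z_\infty$. A Markov extension is \emph{$R$-scaling invariant} if $\Phi_z$ maps $\oP_x$ to $\oP_{x+z}$ for all $x\in\oR$ and $z\in\R$.

\begin{theorem}[Regular boundary]\label{thm:2}
An $R$-scaling invariant recurrent extension exists if and only if \textup{(U)} holds and some $\theta>0$ satisfies \textup{(H2)} and $(\mathrm I_\theta)$. In that case these extensions correspond bijectively to these values of $\theta$. Let $\n$ be the excursion measure away from $\infty$ of the extension with parameter $\theta$.
\begin{enumerate}
\item[(i)] If $\rE[e^{-\theta\xi_1}]=1$, then $\n$-almost every excursion leaves $\infty$ continuously. No other $R$-scaling invariant extension has this property.
\item[(ii)] If $\rE[e^{-\theta\xi_1}]<1$, then $\n$-almost every excursion leaves $\infty$ by a jump, and $\n(\exc_{0+}\in\mathrm dx)=Ce^{\theta x}\dd x$ for some $C>0$.
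\end{enumerate}
\end{theorem}

Deleting (U) gives the statements of \cite{BDS}. The next result says when this is allowed.

\begin{proposition}\label{prop:U}
\textup{(i)} Each of $(\mathrm I_0)$ and $(\mathrm I_\theta)$ implies \textup{(U)} if one of the following holds:
\begin{itemize}
\item the resolvent measure $U^1(\mathrm dy)=\int_0^\infty e^{-s}\rP(\xi_s\in\mathrm dy)\dd s$ has a bounded density;
\item $R$ is monotone near $+\infty$;
\item $\limsup_{x\to\infty}\sup_{|u|\le1}R(x+u)/R(x)<\infty$.
\end{itemize}
\textup{(ii)} If $U^1$ has no bounded density, there is a rate $R$, equal to $1$ on $(-\infty,0]$, that satisfies $(\mathrm I_0)$ and every $(\mathrm I_\theta)$ but not \textup{(U)}.
\end{proposition}

Without (U), the integral tests still give extensions in the weaker sense.

\begin{proposition}\label{prop:weak}
Under \textup{(H1)} and $(\mathrm I_0)$ there is a Markov extension with $S=\infty$ a.s.\ from every state. Under \textup{(H2)} and $(\mathrm I_\theta)$ there is a Markov extension such that, for $x=\infty$ and for Lebesgue-almost every $x\in\R$, we have $S<\infty$ $\oP_x$-a.s.\ and every $\Phi_z$ maps $\oP_x$ to $\oP_{x+z}$.
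\end{proposition}

\subsection{Techniques used for the proofs}
Both extensions come from one algebraic step, Proposition~\ref{prop:ext}. Its formula is the classical resolvent form of excursion theory, see Rogers \cite{Rog}.

For the entrance boundary, the resolvent at $\infty$ is the limit of the resolvent at $x$. We prove convergence by stopping at $T_b$. This argument and the geometric bound \eqref{eq:geom} are adapted from Kallenberg \cite[Theorem 23.13]{Kal} and Foucart, Li and Zhou \cite{FLZ20}, who have no negative jumps. Small passage times and convergent overshoots are also the ingredients of \cite{CC} and \cite[Proposition 7]{DDK}. For necessity we compute the mean passage time from $\infty$. It is a multiple of $1/m_-$ and of the integral in $(\mathrm I_0)$, up to a shift, so both conditions follow at once. The same occupation measure is found by duality in \cite{BS}.

For the regular boundary, the resolvent at $\infty$ is explicit when $k(\theta)>0$: it comes from the jumping-in measure $e^{\theta x}\dd x$, known in the self-similar case from \cite{VA,Riv05}. We reach Cram\'er's case $k(\theta)=0$ by letting the exponent increase to $\theta$. Other limits of jumping-in extensions are studied in \cite{Yano}. The idea of reading invariance off the occupation measure of $\n$ is taken from \cite{Fit} and \cite[Propositions 5.3 and 5.9]{BDS}. The identity that gives the necessity of $(\mathrm I_\theta)$ is used in \cite{Riv05,BDS}, and the need for a uniform bound on the explosion time is noted in \cite{BDS}.

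No result of \cite{BDS} is used. We also do without the main tools of that paper: two-sided and conditioned L\'evy processes, Skorokhod continuity of time-changes, Kuznetsov measures and their time-changes, the synthesis of a process from its excursions, criteria for perpetual integrals, and the companion paper cited there as in preparation.

\subsection{Examples and connections with previous results}

\begin{example}[Cases in which (U) is automatic]
If $\xi$ has a Gaussian part or is stable with index in $(1,2)$, then $1/(1+\Psi)$ is integrable, so $U^1$ has a bounded density. The tests then apply to every $R$. For $R(x)=e^{x/\alpha}$ they apply to every $\xi$, and we recover the criteria of \cite{CC,CKPV} and \cite{Riv07,Fit} for self-similar processes.
\end{example}

\begin{example}[The tests alone do not suffice]\label{ex:counter}
Let $\xi$ be compound Poisson with rate one and Gaussian jumps of variance one. If the jumps have mean $-1$, then (H1) holds. If they have mean $1$, then $k(2)=0$. Let $f$ be $\min(1,e^{-y|y|})$ plus, for each integer $j\ge1$, a tent function centred at $j$ with height $j$ and area $e^{-j^2}$. Then $(\mathrm I_0)$ and all $(\mathrm I_\theta)$ hold.

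Started from $j$, the process $X$ stays put for an exponential time of mean at least $j$. The semigroup of an extension would therefore satisfy $|P_tg(j)-g(j)|\le2\|g\|t/j$ for $g\in C_0$. The Feller property would give $P_tg(\infty)=g(\infty)$, making $\infty$ a trap. So no extension exists.

Thin spikes are used in a similar way in \cite{KS}. Two steps of \cite{BDS} fail for this example. The proof of Proposition 4.4 there identifies an average of $\bE_x[T_b]$ over the overshoot law with $\limsup_x\bE_x[T_b]$. The proof of Lemma 5.8 there bounds the potential measure of $\xi$ by a multiple of Lebesgue measure.
\end{example}

\section{Time-changed L\'evy processes and their resolvents}\label{sec:X}

\subsection{Preliminaries: fluctuation theory}
Write $C_c^+$ for the non-negative continuous functions with compact support in $\R$, and set
\[
Uh(x)=\rE_x\int_0^\infty h(\xi_s)\dd s,\qquad G_bh(x)=\rE_x\int_0^{T_b}h(\xi_s)\dd s .
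\]
Let $\tau$ be the first time at which $|\xi-\xi_0|\ge1$, so that $0<\rE[\tau]<\infty$. If $\xi$ drifts to $+\infty$, then $Uh$ is bounded for $h\in C_c^+$, and $\rP_x(T_b<\infty)\to0$ as $x-b\to\infty$. The function $\nu_+$ is non-decreasing and subadditive. We use two further classical facts.

The first is the \emph{Spitzer--Silverstein identity} \cite[Theorem VI.20]{Ber}. With suitably normalised local times,
\begin{equation}\label{eq:SS}
G_bh(x)=\int_{[0,x-b]}U_-(\mathrm dz)\int_{[0,\infty)}U_+(\mathrm dv)\,h(x-z+v),\qquad h\ge0 .
\end{equation}
For a compound Poisson process this is the random walk identity obtained by splitting at the minimum and reversing the final piece. Weak and strict ladder renewal measures differ only by a constant factor.

The second is the \emph{renewal theorem} for $H_-$, see \cite{Ber,BHS}. We have $\sup_zU_-([z,z+1])<\infty$, and $U_-(x+\mathrm dz)\to m_-^{-1}\mathrm dz$ vaguely as $x\to\infty$. If $m_-<\infty$, the law of $\xi_{T_b}$ under $\rP_x$ converges weakly as $x\to\infty$ to a probability measure $\rho_b$ on $\R$, which is the translate of $\rho_0$ by $b$. Here $H_-$ is non-lattice when $m_-<\infty$, because its exponent is a Wiener--Hopf factor of $\Psi$.

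\begin{lemma}\label{lem:green}
For $h\in C_c^+$ the function $G_bh$ is bounded, and
\[
\lim_{x\to\infty}G_bh(x)=\frac1{m_-}\int_b^\infty h(y)\nu_+(y-b)\dd y .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SS}, $G_bh(x)=\int\chi(x-z)U_-(\mathrm dz)$ with $\chi(w)=\one_{\{w\ge b\}}\int h(w+v)U_+(\mathrm dv)$. The function $\chi$ is bounded, has compact support and is continuous except at $b$. Apply the renewal theorem.
\end{proof}

\subsection{Explosion and continuity at the initial state}
Define
\[
V_\lambda g(x)=\bE_x\int_0^\zeta e^{-\lambda t}g(X_t)\dd t=\rE_x\int_0^\infty e^{-\lambda A_s}(fg)(\xi_s)\dd s,\qquad\lambda\ge0 .
\]
Thus $V_0g=U(fg)$. For $\lambda>0$ put $u_\lambda(x)=\bE_x[e^{-\lambda\zeta}]=1-\lambda V_\lambda1(x)$. Two cases will occur.

In the \emph{conservative case}, $\xi$ does not drift to $+\infty$. It then enters $(-\infty,-1)$ at arbitrarily late times, so by the strong Markov property it spends infinite time in $(-\infty,0]$. There $f$ is bounded below. Hence $\zeta=\infty$ a.s.\ and $u_\lambda=0$.

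In the \emph{explosive case}, $\xi$ drifts to $+\infty$ and (U) holds. Then $\bP_x(\zeta>\delta)\le\rP_x(T_b<\infty)+\eps(b)/\delta$, so $u_\lambda(x)\to1$ as $x\to\infty$. Moreover $\zeta<\infty$ a.s., since $\bP_x(\zeta=\infty)\le\rE_x[1-u_1(\xi_s)]\to0$ as $s\to\infty$.

\begin{lemma}\label{lem:cont}
In both cases, for $\lambda>0$, $u_\lambda$ is continuous and $V_\lambda$ maps $C_b(\R)$ into itself. For $g\in C_0$, both $V_\lambda g$ and $u_\lambda$ vanish at $-\infty$.
\end{lemma}

\begin{proof}
In the explosive case the Markov property gives
\[
0\le\rE_x[e^{-\lambda A_s}]-u_\lambda(x)\le\rE[1-u_\lambda(x+\xi_s)] .
\]
The right side tends to $0$ as $s\to\infty$, locally uniformly in $x$, and $\rE_x[e^{-\lambda A_s}]$ is continuous in $x$. So $u_\lambda$, and hence $V_\lambda1$, is continuous in both cases.

Now consider $p_x=f(x+\xi_s)\exp(-\lambda\int_0^sf(x+\xi_r)\dd r)$ as a density with respect to $\mathrm ds\otimes\rP$. It is pointwise continuous in $x$, and its total mass $V_\lambda1(x)$ is continuous. By Scheff\'e's lemma $x\mapsto p_x$ is continuous in $L^1$. Therefore $V_\lambda g(x)=\rE\int_0^\infty p_x\,g(x+\xi_s)\dd s$ is continuous.

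Finally, $f$ is bounded below on $(-\infty,a]$. So the time $X$ needs to exceed $a$ tends to infinity in $\bP_x$-probability as $x\to-\infty$. This gives $u_\lambda(x)\to0$ and $\limsup_{x\to-\infty}|\lambda V_\lambda g(x)|\le\sup_{y\le a}|g(y)|$. Let $a\to-\infty$.
\end{proof}

\subsection{Extending the resolvent}
We use the Hille--Yosida theorem in the following form \cite[Chapter III]{RW}. Let $(W_\lambda)_{\lambda>0}$ be kernels on $\oR$ that satisfy the resolvent equation and $\lambda W_\lambda1=1$, and that preserve $C_0$. If $\lambda W_\lambda g\to g$ pointwise as $\lambda\to\infty$ for all $g\in C_0$, they form the resolvent of a conservative Feller process. Pointwise convergence suffices because a finite signed measure that annihilates the range then annihilates $C_0$.

\begin{proposition}\label{prop:ext}
Assume the conservative or the explosive case. Let $(N_\lambda)_{\lambda>0}$ be non-zero finite measures on $\R$ with
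\begin{equation}\label{eq:N}
N_\lambda-N_\kappa=(\kappa-\lambda)N_\lambda V_\kappa,\qquad\lambda,\kappa>0 .
\end{equation}
Put $\psi(\lambda)=\lambda N_\lambda1$ and $w_\lambda=N_\lambda/\psi(\lambda)$. Suppose that
\begin{equation}\label{eq:conc}
\lim_{\lambda\to\infty}\lambda w_\lambda((-\infty,a))=0\qquad\text{for every }a\in\R .
\end{equation}
In the conservative case suppose also that $V_\lambda(x,\cdot)\to w_\lambda$ weakly as $x\to\infty$.

Then $X$ has an extension whose resolvent at $\infty$ is $w_\lambda$. In the conservative case it makes $\infty$ an entrance boundary, and in the explosive case it is recurrent.
\end{proposition}

\begin{proof}
Set $W_\lambda g=V_\lambda g+u_\lambda\,w_\lambda g$ on $\R$ and $W_\lambda g(\infty)=w_\lambda g$. Then $\lambda W_\lambda1=1$. Applying the resolvent equation of $V$ and \eqref{eq:N} to the function $1$ gives
\[
(\kappa-\lambda)V_\lambda u_\kappa=u_\lambda-u_\kappa,\qquad(\kappa-\lambda)N_\lambda u_\kappa=\psi(\kappa)-\psi(\lambda).
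\]
Hence
\begin{align*}
(\kappa-\lambda)w_\lambda W_\kappa g&=\frac{N_\lambda g-N_\kappa g+(\psi(\kappa)-\psi(\lambda))w_\kappa g}{\psi(\lambda)}=w_\lambda g-w_\kappa g,\\
(\kappa-\lambda)W_\lambda W_\kappa g&=V_\lambda g-V_\kappa g+(u_\lambda-u_\kappa)w_\kappa g+u_\lambda(w_\lambda g-w_\kappa g)=W_\lambda g-W_\kappa g\quad\text{on }\R .
\end{align*}
This is the resolvent equation.

Let $g\in C_0$. By Lemma~\ref{lem:cont}, $W_\lambda g$ is continuous on $\R$ and vanishes at $-\infty$. It is continuous at $\infty$ by assumption in the conservative case. In the explosive case this holds because $u_\lambda\to1$ and $|\lambda V_\lambda g|\le\|g\|(1-u_\lambda)$. Finally $\lambda W_\lambda g\to g$ on $\R$ by right-continuity of $X$, and at $\infty$ by \eqref{eq:conc}. So $W$ is the resolvent of a Feller process $\oX$.

For $x\in\R$, let $Y$ follow $X$ under $\bP_x$ up to time $\zeta$, and then an independent copy of $\oX$ started from $\infty$. Given the past at time $s$, the conditional mean of $\int_0^\infty e^{-\lambda t}g(Y_{s+t})\dd t$ is $W_\lambda g(Y_s)$. On $\{s<\zeta\}$ this is the definition of $W_\lambda$, and on $\{s\ge\zeta\}$ it is the Markov property of $\oX$. Inverting the Laplace transform shows that $Y$ has law $\oP_x$.

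Since $w_\lambda$ does not charge $\infty$, we have $\oP_\infty(\oX_t\in\R)=1$ for almost every $t$. So $\infty$ is not a trap. The last assertion follows from the Markov property at these times.
\end{proof}

\subsection{The integral tests and condition (U)}
The function $\eps$ is non-increasing. The Markov property at the times $\delta,2\delta,\dots$ gives
\begin{equation}\label{eq:geom}
\sup_x\bP_x(T_b\wedge\zeta>\delta)\le\tfrac12\quad\Longrightarrow\quad\eps(b)\le2\delta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Let $K(\mathrm dy)=\rE\int_0^\tau\one_{\{\xi_s\in\mathrm dy\}}\dd s$, a measure on $(-1,1)$, and write $Kh(x)=\int h(x+y)K(\mathrm dy)$. Let $0=\tau_0<\tau_1<\cdots$ be the iterates of $\tau$. Splitting time at the $\tau_j$, and at the integers, gives for Borel sets $D$
\[
U^1(D)\le\frac{\sup_yK(D-y)}{1-\rE[e^{-\tau}]},\qquad K(D)\le e(1+\rE[\tau])\sup_yU^1(D-y).
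\]
So $U^1$ has a bounded density if and only if $K$ does.

(i) Since $\nu_+$ grows at most linearly, $(\mathrm I_\theta)$ implies $(\mathrm I_0)$. Each of the three hypotheses gives $Kf(x)\le C\int_{x-2}^{x+2}f$ for large $x$; the last two even bound $\sup_{|u|\le1}f(x+u)$ in this way. With $\bar f(y)=\int_{y-3}^{y+3}f$ it follows that $Kf(x)\le C'K\bar f(x)$ for large $x$. If $\tau_j<T_b$, then $\xi_{\tau_j}\ge b$ and $\tau_{j+1}\le T_{b-1}$. Hence, for large $b$ and all $x$,
\[
G_bf(x)\le\rE_x\sum_{j:\,\tau_j<T_b}Kf(\xi_{\tau_j})\le C'\,\rE_x\sum_{j:\,\tau_j<T_b}K\bar f(\xi_{\tau_j})\le C'G_{b-1}\bar f(x).
\]
By \eqref{eq:SS} and the bound on $U_-$ over intervals of fixed length,
\[
G_{b-1}\bar f(x)\le C''\int_{b-4}^\infty\mathrm dw\int f(w+v)U_+(\mathrm dv)\le C''\int_{b-4}^\infty f(y)\nu_+(y)\dd y\qquad(b\ge4).
\]
This tends to $0$ as $b\to\infty$.

(ii) As $K$ has no bounded density, there are $\varphi_j\in C_c^+$ supported in $(-1,1)$ with $\int\varphi_j\dd K=1$ and $\int\varphi_j(y)\dd y\le e^{-j^2}$. Take $f(y)=\min(1,e^{-y|y|})+\sum_{j\ge1}\varphi_j(y-j)$. All the integral tests hold, but $G_bf(j)\ge Kf(j)\ge1$ for every positive integer $j\ge b+1$.
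\end{proof}

\section{Coming down from infinity}\label{sec:entrance}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{thm:1}, sufficiency]
Under (H1) the subordinator $H_-$ is not killed, so we are in the conservative case. For $g\in C_b(\R)$, the strong Markov property at $T_b$ and the inequality $1-e^{-\lambda T_b}\le\lambda T_b$ give
\[
\big|V_\lambda g(x)-\bE_x[V_\lambda g(X_{T_b})]\big|\le2\|g\|\,\eps(b).
\]
The time-change does not alter the position at first passage, and $V_\lambda g\in C_b(\R)$. So $\bE_x[V_\lambda g(X_{T_b})]\to\rho_bV_\lambda g$ as $x\to\infty$. By (U), the limit $N_\lambda g=\lim_{x\to\infty}V_\lambda g(x)$ exists, and
\[
|N_\lambda g-\rho_bV_\lambda g|\le2\|g\|\,\eps(b).
\]
Thus $N_\lambda$ is the limit in total variation of the measures $\rho_bV_\lambda$. It is therefore a measure on $\R$ of mass $1/\lambda$, and $w_\lambda=N_\lambda$. Letting $x\to\infty$ in the resolvent equation gives \eqref{eq:N}.

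To check \eqref{eq:conc}, take a continuous $\varphi$ with $\one_{(-\infty,a)}\le\varphi\le\one_{(-\infty,a+1)}$. For $b\ge a+1$ we have $V_\lambda\varphi(x)\le\bE_x[V_\lambda\varphi(X_{T_b})]$. Hence
\[
\limsup_{\lambda\to\infty}\lambda N_\lambda\varphi\le\lim_{\lambda\to\infty}\rho_b(\lambda V_\lambda\varphi)=\rho_b\varphi ,
\]
and $\rho_b\varphi\to0$ as $b\to\infty$. Now apply Proposition~\ref{prop:ext}.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:1}, necessity]
Let $\oX$ be an extension with $S=\infty$ a.s., with semigroup $(P_t)$, and fix $\delta>0$. Since $\oX_\delta\in\R$ a.s., there is $\varphi\in C_c^+$ with $\varphi\le1$ and $P_\delta\varphi(\infty)>\frac12$. By the Feller property we can choose $b>0$, above the support of $\varphi$, with $P_\delta\varphi>\frac12$ on $[b,\infty]$. Then $\oP_x(T_b>\delta)\le\frac12$ for all $x\in\oR$. As in \eqref{eq:geom}, $\oE_x[T_b]\le2\delta$ for all $x\in\oR$. This proves (U).

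Under $\oP_\infty$ we have $T_b>0$, and $\oX_t\to\infty$ as $t\downarrow0$. For $g\in C_c^+$, the Markov property and Lemma~\ref{lem:green} give
\begin{equation}\label{eq:occ}
\oE_\infty\int_0^{T_b}g(\oX_s)\dd s=\lim_{t\downarrow0}\oE_\infty\big[G_b(fg)(\oX_t);\,t<T_b\big]=\frac1{m_-}\int_b^\infty g(y)\frac{\nu_+(y-b)}{R(y)}\dd y .
\end{equation}
Let $g\uparrow1$. The left side tends to $\oE_\infty[T_b]$, which is positive and finite. Positivity forces $m_-<\infty$, which is (H1). Finiteness gives $(\mathrm I_0)$, because $\nu_+(y)\le2\nu_+(y-b)$ for $y\ge2b$.
\end{proof}

\section{Recurrent extensions}\label{sec:rec}

\subsection{Construction via jumping-in measures}
Write $\mu_\theta(\mathrm dy)=e^{\theta y}f(y)\dd y$ and $\beta_\theta(\mathrm dx)=k(\theta)e^{\theta x}\dd x$. By Fubini's theorem,
\begin{equation}\label{eq:eigen}
\int e^{\theta x}\,\rE_x[h(\xi_t)]\dd x=e^{-k(\theta)t}\int e^{\theta y}h(y)\dd y,\qquad h\ge0 .
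\end{equation}
So if $k(\theta)>0$, then $\beta_\theta U=e^{\theta y}\dd y$ and $\beta_\theta V_0=\mu_\theta$.

Under (H2), the strict form of Jensen's inequality gives $k(\vartheta)>0$ for $0<\vartheta<\theta$. In particular $k$ has at most one positive zero. The supermartingale $e^{-\vartheta\xi_t}$ has mean tending to $0$, so $\xi$ drifts to $+\infty$.

\begin{lemma}\label{lem:N}
Assume \textup{(U)}, \textup{(H2)} and $(\mathrm I_\theta)$. There are measures $N_\lambda$ satisfying the hypotheses of Proposition~\ref{prop:ext}, such that $N_\lambda g\to\mu_\theta g$ as $\lambda\downarrow0$ for $g\in C_c^+$. If $k(\theta)>0$, then $N_\lambda=\beta_\theta V_\lambda$.
\end{lemma}

\begin{proof}
We are in the explosive case. Take $\theta_n=\theta$ if $k(\theta)>0$, and let $\theta_n\in[\theta/2,\theta)$ increase to $\theta$ otherwise. Put $N_\lambda^n=\beta_{\theta_n}V_\lambda$. After $T_a$ the L\'evy process stays below $a+1$ for a time of mean at least $\rE[\tau]$. Therefore
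\[
\lambda V_\lambda\one_{(-\infty,a)}(x)\le\rP_x(T_a<\infty)\le U\one_{(-\infty,a+1)}(x)/\rE[\tau].
\]
Integrating against $\beta_{\theta_n}$, and using also $V_\lambda\le V_0$, we obtain
\begin{equation}\label{eq:bounds}
\lambda N^n_\lambda((-\infty,a))\le\frac{e^{\theta_n(a+1)}}{\theta_n\rE[\tau]},\qquad N^n_\lambda\le\mu_{\theta_n}.
\end{equation}
By \eqref{eq:bounds} and $(\mathrm I_\theta)$, the measures $N^n_1$ are bounded and tight on $\R$. Pass to a weakly convergent subsequence. Since $N_\lambda^n=N_1^n+(1-\lambda)N^n_1V_\lambda$ and $V_\lambda$ preserves $C_b(\R)$, every $N^n_\lambda$ converges weakly to a finite measure $N_\lambda$. The limits satisfy \eqref{eq:N}, and \eqref{eq:bounds} with $\theta$ in place of $\theta_n$.

For $g\in C_c^+$, the resolvent equation gives $\mu_{\theta_n}g=N^n_\lambda g+\lambda N^n_\lambda V_0g$, and $V_0g$ is bounded. In the limit,
\begin{equation}\label{eq:star}
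0\le\mu_\theta g-N_\lambda g\le\psi(\lambda)\|V_0g\| .
\end{equation}
By \eqref{eq:bounds}, $\psi(\lambda)\le Ce^{\theta a}+\lambda\mu_\theta([a,\infty))$ for every $a$. So $\psi(\lambda)\to0$ as $\lambda\downarrow0$, and \eqref{eq:star} gives $N_\lambda g\to\mu_\theta g$.

Finally, fix a non-zero $h\in C_c^+$ and take $g=R\,h(\cdot-j)$ in \eqref{eq:star}. This yields
\[
e^{\theta j}\int e^{\theta y}h(y)\dd y\le\psi(\lambda)\big(\|g\|/\lambda+\|Uh\|\big).
\]
Hence $N_\lambda\ne0$. As $j$ is arbitrary, $\psi(\lambda)\to\infty$ as $\lambda\to\infty$. Together with the first bound in \eqref{eq:bounds}, this is \eqref{eq:conc}.
\end{proof}

\subsection{Excursions and $R$-scaling invariance}
Let $\oX$ be a recurrent Markov extension, with resolvent $W$. Then $\zeta<\infty$, so $\xi$ drifts to $+\infty$. The strong Markov property at $S$ gives
\begin{equation}\label{eq:W}
W_\lambda g=V_\lambda g+u_\lambda\,W_\lambda g(\infty)\qquad\text{on }\R .
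\end{equation}
The point $\infty$ is regular for itself. Indeed,
\[
\oP_\infty(t<T_b<S)\le\oE_\infty\big[\rP_{\oX_t}(T_b<\infty);\,t<S\big]\to0\qquad\text{as }t\downarrow0 .
\]
So $\oP_\infty(T_b<S)=0$ for every $b$, which forces $S=0$ $\oP_\infty$-a.s.

We recall It\^o's description of the excursions of a given strong Markov process from a regular recurrent point \cite{Ito,Blu,Rog}. Indexed by local time, they form a Poisson point process with some intensity $\n$. The time spent at $\infty$ is a constant $\ell\ge0$ times the local time. The pair $(\ell,\n)$ is unique up to a common positive factor, and $\n(T_b<\infty)<\infty$ for all $b$. Under $\n$ the excursion $\exc$ evolves like $X$ from each positive time, and also from time $0$ on $\{\exc_0\in\R\}$. With
\[
M_\lambda g=\n\int_0^\zeta e^{-\lambda t}g(\exc_t)\dd t,\qquad\lambda\ge0,
\]
the measures $M_\lambda$ are finite for $\lambda>0$, and
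\begin{equation}\label{eq:Ito}
W_\lambda g(\infty)=\frac{\ell g(\infty)+M_\lambda g}{\lambda(\ell+M_\lambda1)} .
\end{equation}

The Markov property under $\n$ shows that $(M_\lambda)_{\lambda>0}$ satisfies \eqref{eq:N}, and that
\begin{equation}\label{eq:M}
M_0=M_\lambda+\lambda M_\lambda V_0=M_\lambda+\lambda M_0V_\lambda .
\end{equation}
By the first equality, $m(\mathrm dy)=R(y)M_0(\mathrm dy)$ is a non-zero Radon measure on $\R$. We call $(\ell,m)$ the \emph{pair} of $\oX$, and write $m^z$ for the image of $m$ under $y\mapsto y+z$.

\begin{lemma}\label{lem:pair}
\textup{(i)} Two recurrent Markov extensions have the same law if and only if their pairs are proportional.

\textup{(ii)} Suppose that $B^z_t<\infty$ for all $t$, a.s.\ from every state. Then $\Phi_z(\oX)$ is a recurrent Markov extension with excursion measure $\Phi_z\n$ and pair $(\ell,m^z)$.
\end{lemma}

\begin{proof}
(i) The law determines $(\ell,\n)$ up to a factor. Conversely, $m$ determines $M_\lambda$ by the second equality in \eqref{eq:M}. Then \eqref{eq:Ito} and \eqref{eq:W} give the resolvent.

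(ii) The additive functional $B^z$ is continuous and strictly increasing, and it tends to infinity by recurrence. So $\Phi_z(\oX)$ is a conservative c\`adl\`ag strong Markov process. Under $\oP_x$ with $x\in\R$, before time $S$ we have $B^z_t=\int_0^{\eta(t)}f(z+\xi_s)\dd s$. Hence $\Phi_z(\oX)$ has law $\bP_{x+z}$ until it reaches $\infty$.

The map $\Phi_z$ acts on each excursion separately and leaves the time spent at $\infty$ unchanged. So $(\ell,\n)$ becomes $(\ell,\Phi_z\n)$. Changing the time variable gives
\[
\Phi_z\n\int_0^\zeta(Rh)(\exc_t)\dd t=\n\int_0^\zeta h(z+\exc_t)R(\exc_t)\dd t=m^z(h).\qedhere
\]
\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{thm:2}, sufficiency and the form of $\n$]
Lemma~\ref{lem:N} and Proposition~\ref{prop:ext} give a recurrent extension with $W_\lambda(\infty,\cdot)=N_\lambda/\psi(\lambda)$. Comparing with \eqref{eq:Ito} shows that $\ell=0$ and $M_\lambda=c_\lambda N_\lambda$ for some $c_\lambda>0$. Both families satisfy \eqref{eq:N}, so $c_\lambda$ is constant, and we normalise it to $1$. Letting $\lambda\downarrow0$ gives $m=e^{\theta y}\dd y$.

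The clock $B^z$ is finite. Its value at time $S$ under $\oP_x$, $x\in\R$, has the law of $\zeta$ under $\bP_{x+z}$. After that, the times at which $\oX\ge0$ contribute a mean of $\int_0^\infty f(y+z)e^{\theta y}\dd y<\infty$ per unit of local time. At the remaining times $q_z(\oX)$ is bounded on bounded time intervals, because the path is locally bounded below. Since $m^z=e^{-\theta z}m$, Lemma~\ref{lem:pair} shows that $\oX$ is $R$-scaling invariant and that $\Phi_z\n=e^{-\theta z}\n$.

If $k(\theta)>0$, then $M_\lambda=\beta_\theta V_\lambda$. An entrance law is determined by its Laplace transform, so $\n=\int\beta_\theta(\mathrm dx)\bP_x$. This is (ii).

Suppose that $k(\theta)=0$, and let $\beta$ be the Radon measure $\n(\exc_0\in\cdot)$ on $\R$. The relation $\Phi_z\n=e^{-\theta z}\n$ gives $\beta^z=e^{-\theta z}\beta$, so $\beta=c\,e^{\theta x}\dd x$ for some $c\ge0$. We have $\beta U\le m$. By \eqref{eq:eigen}, $\beta U$ is infinite on every interval unless $c=0$. Hence $\beta=0$, and the excursions leave $\infty$ continuously.
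\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:2}, necessity and uniqueness]
Let $\oX$ be an $R$-scaling invariant recurrent extension, with pair $(\ell,m)$.

\emph{Condition \textup{(U)}.} As $\infty$ is not a trap, there is $g\in C_c^+$ with $W_1g(\infty)>0$. Since $\xi$ drifts to $+\infty$, $V_1g(x)\to0$ as $x\to\infty$. The Feller property and \eqref{eq:W} then force $u_1(x)\to1$. So for each $\delta>0$ there is $b$ with $\bP_x(\zeta>\delta)\le\frac12$ for all $x\ge b$. Now \eqref{eq:geom} gives (U).

\emph{The form of the pair.} If $B^z$ became infinite at a finite time, then $\Phi_z(\oX)_t$ would converge as $t\to\infty$. This is impossible, because $\Phi_z(\oX)$ has the law of the extension, which visits both $\infty$ and some half-line $(-\infty,b)$ at arbitrarily late times. Lemma~\ref{lem:pair} therefore gives $(\ell,m^z)=c(z)(\ell,m)$ for all $z$. The function $c$ is continuous and multiplicative, so $c(z)=e^{-\theta z}$ for some $\theta\in\R$. Then $e^{-\theta y}m(\mathrm dy)$ is translation invariant, and after normalisation $m=e^{\theta y}\dd y$.

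Fix a non-zero $h\in C_c^+$ and put $h_j=h(\cdot-j)$. By \eqref{eq:M},
\[
e^{\theta j}m(h)=M_1(Rh_j)+M_1(Uh_j).
\]
As $j\to-\infty$, both $Rh_j$ and $Uh_j$ tend to $0$ pointwise and boundedly, and $M_1$ is finite. Hence $\theta>0$. Then $c\not\equiv1$, so $\ell=0$.

\emph{Condition \textup{(H2)}.} For $h\ge0$,
\[
\n\big(Uh(\exc_t);\,t<\zeta\big)=\n\int_t^\zeta(Rh)(\exc_s)\dd s\ \uparrow\ m(h)\qquad\text{as }t\downarrow0 .
\]
So $m$ is an increasing limit of potentials of $\xi$, and is therefore excessive for $\xi$. By \eqref{eq:eigen}, $k(\theta)\ge0$.

\emph{Condition $(\mathrm I_\theta)$.} By the Markov property under $\n$,
\[
\int u_1(y)\frac{e^{\theta y}}{R(y)}\dd y=\n\int_0^\zeta e^{-(\zeta-t)}\dd t=M_11<\infty .
\]
Since $u_1(y)\to1$ as $y\to\infty$, this is $(\mathrm I_\theta)$.

\emph{Uniqueness.} By Lemma~\ref{lem:pair}(i), $\oX$ is the extension constructed above with parameter $\theta$, and different parameters give different extensions. Its excursions leave $\infty$ continuously only if $k(\theta)=0$, which holds for at most one $\theta>0$. When $\zeta<\infty$ a.s., every extension is recurrent. This completes the proof of (i).
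\end{proof}

\section{Extensions without the Feller property}\label{sec:nonFeller}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Put $\theta=0$ in the first case, and let $f_0(y)=\min(1,e^{-(\theta+1)y})$. The rate $R_0=1/f_0$ is monotone and passes the relevant test. So Proposition~\ref{prop:U} and the two theorems provide an extension $\oX^0$ for this rate.

Let $\Gamma$ be the time-change by the clock $\int_0^t(f/f_0)(w_s)\dd s$, where the ratio is $1$ at $\infty$. The process $\Gamma(\oX^0)$ is strong Markov, and from $x\in\R$ it has law $\bP_x$ until it reaches $\infty$. It remains to check the clock from $\infty$.

In the first case, \eqref{eq:occ} shows that its value at $T_b$, for large $b$, has mean $m_-^{-1}\int_b^\infty f(y)\nu_+(y-b)\dd y<\infty$. In the second case, the times at which $\oX^0\ge0$ contribute a mean of $\int_0^\infty f(y)e^{\theta y}\dd y<\infty$ per unit of local time. So the clock is finite at finite times. It tends to infinity, by non-explosion in the first case and by recurrence in the second. Thus $\Gamma(\oX^0)$ is a Markov extension. In the first case it has $S=\infty$ a.s.

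In the second case,
\[
\int_x^{x+1}U(f\one_{[0,\infty)})(y)\dd y\le\|U\one_{[0,1]}\|\int_0^\infty f<\infty ,
\]
so $\zeta<\infty$ a.s.\ from almost every $x$. From these points and from $\infty$, the clock is finite and $S<\infty$. We then have $\Phi_z\circ\Gamma=\Gamma\circ\Phi^0_z$, where $\Phi_z^0$ is defined with $R_0$: both sides time-change by $f(z+\cdot)/f_0$ and shift by $z$. The invariance of $\oX^0$ gives the claim.
\end{proof}

\end{document}
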